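\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Densities of integer sets represented by families of conics}
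\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(x,y,t)$ be an integer polynomial, of any degree in $t$, that is quadratic in $x$ and $y$ with Discriminant $\Delta(t)\neq 0$. Suppose that $\deg\Delta\le 2$. Under a sign condition that cannot be dropped, we show that $F$ represents all positive integers that it locally represents, apart from a set of density $0$. No genericity hypothesis is needed. The degree bound is sharp: if $F$ is bounded below and $\deg \Delta>2$, then the values of $F$ have density $0$. The theorem contains the Density Hasse Principle of Clark, Pollack, Rouse and Thompson for ternary quadratic forms and that of Ghosh and Sarnak for the Markoff polynomial. We deduce the same principle for every nondegenerate singular ternary cubic form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminological preliminaries}
Densities are natural densities in $\Z^+$, and ``almost all'' means ``all outside a set of density $0$.'' We write $\mu_p$ and $\mu$ for the Haar measures on $\Q_p$ and on the finite adeles $\Af$ that give $\Z_p$ and $\Zh$ mass $1$.

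Let $F\in\Z[x_1,\ldots,x_n]$ be unbounded above on $\R^n$. Let $\delta(F)$ be the density of the positive integers in $F(\Z^n)$. Let $\delta_{\loc}(F)$ be the density of those that are \textbf{locally represented}, i.e., represented over $\R$ and over every $\Z_p$. Put $\delta_p(F)\coloneqq\mu_p(F(\Z_p^n))$. We say that $F$ satisfies the \textbf{Density Hasse Principle} if both densities exist and
\[ \delta(F)=\delta_{\loc}(F)=\prod_p\delta_p(F). \]
Negative values are studied by passing to $-F$.

A \textbf{conic family} is a polynomial
\[ F(x,y,t)=ax^2+bxy+cy^2+l_1x+l_2y+f,\qquad a,b,c,l_1,l_2,f\in\Q[t], \]
whose \textbf{Discriminant} $\Delta\coloneqq b^2-4ac$ is nonzero. We write $F_t\coloneqq F(\cdot,\cdot,t)$, and $Q_t$ for the quadratic part of $F_t$. Completing the square gives $F_t(\x)=Q_t(\x-\x_0(t))+g(t)$, where
\[ g\coloneqq f+(al_2^2-bl_1l_2+cl_1^2)/\Delta\in\Q(t) \]
is the \textbf{critical value}. We say that $F$ satisfies the \textbf{sign condition} if
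\begin{itemize}
\item[(i)] $Q_t$ takes a positive value for real $t$ of arbitrarily large absolute value, or
\item[(ii)] $\Delta$ is constant and $F$ is unbounded above.
\end{itemize}

\subsection{Beyond quadratic forms}
Clark, Pollack, Rouse and Thompson \cite{CPRT} proved the Density Hasse Principle for integral quadratic forms and showed that their densities are rational. One would like to know how far this extends in higher degree.

Ternary cubics are the critical case, because a box of side $X^{1/3}$ contains only about $X$ lattice points. For $x^3+y^3+z^3$ the principle is known only under strong conjectures on $L$-functions \cite{Wang}. The main unconditional result is the theorem of Ghosh and Sarnak \cite{GS} that it holds for the Markoff polynomial $x^2+y^2+t^2-xyt$. This is a conic family with $\Delta=t^2-4$. It has infinitely many exceptions, and not all of them are explained by the Brauer--Manin obstruction \cite{GS,LM,CWX}. Families with constant Discriminant are easier: the study of $x^2+y^2+t^m$ goes back to Davenport and Heilbronn \cite{DH}.

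Here we treat all conic families with $\deg\Delta\le2$. If $F_t$ is positive definite and $X$ is large, then $F_t\le X$ at about $X/\sqrt{|\Delta(t)|}$ lattice points. Our degree condition says exactly that $\sum_t|\Delta(t)|^{-1/2}$ diverges.

\subsection{Some motivating examples}

\begin{example}
The polynomials $x^2+(t^2+1)y^2+t^{100}$ and $x^2+(t^4+1)y^2+t^{100}$ both have $\delta_{\loc}>0$. In both cases each $F_t$ has a value set of density $0$. We will see that the first polynomial has $\delta=\delta_{\loc}$ and the second has $\delta=0$.
\end{example}

\begin{example}\label{REDEX}
The cubic form $F=t(x^2+y^2+t^2)$ locally represents every integer $k$. If $p\mid k$, solve $t+t^3=k$ in $\Z_p$. If $p\nmid k$, choose a unit $t$ such that $k/t-t^2$ is a unit (for odd $p$) or is $2$ modulo $8$ (for $p=2$). But $F$ represents no prime $k\equiv7\pmod 8$. In general we need a divisor $t$ of $k$ for which $k/t-t^2$ is a sum of two squares. We will show that $\delta(F)=1$. The heuristic reason is that a typical $k$ has about $(\log k)^{\log 2}$ divisors, and $\log2>\frac12$.
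\end{example}

\begin{example}
The polynomial $F=-x^2+(3-t^2)y^2-t^2$ has $\delta_{\loc}(F)>0$. Its positive values all come from the anisotropic fibers $t=0,\pm1$, so $\delta(F)=0$. Thus the sign condition cannot be omitted below.
\end{example}

\subsection{Results on density}

\begin{thm}\label{MAIN}
Let $F\in\Z[x,y,t]$ be a conic family with $\deg\Delta\le2$ that satisfies the sign condition. Then $F$ satisfies the Density Hasse Principle, and $\delta(F)\in\Q$. If $g$ is nonconstant, then $\delta(F)>0$.
\end{thm}

\begin{thm}\label{CONVERSE}
Let $F\in\Z[x,y,t]$ be a conic family that is bounded below on $\R^3$. If $\deg\Delta>2$, then $\delta(F)=0$. Hence if $g$ is nonconstant, $F$ satisfies the Density Hasse Principle if and only if $\deg\Delta\le 2$.
\end{thm}

\begin{cor}\label{CUBICPOLY}
Let $F\in\Z[x,y,z]$ be a cubic polynomial whose cubic part is $\lambda q$, where $\lambda$ is a rational linear form and $q$ is nondegenerate on the plane $\lambda=0$. Then $F$ and $-F$ satisfy the Density Hasse Principle, whatever the lower order terms.
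\end{cor}

\noindent
This includes the Markoff polynomial and all the Fricke polynomials $x^2+y^2+z^2+xyz-Ax-By-Cz$. For forms we can say more. Call a form \textbf{nondegenerate} if no rational linear change of variables reduces its number of variables.

\begin{thm}\label{CUBICFORM}
Let $F$ be a nondegenerate integral ternary cubic form such that the plane curve $F=0$ is singular. Then $F$ satisfies the Density Hasse Principle, and $\delta(F)\in\Q$. We have $\delta(F)=0$ if and only if $F$ is a rational multiple of a norm form of a cubic field.
\end{thm}

\noindent
The definitions of $\Delta$, $Q_\bt$ and $g$ make sense for any number of parameters $\bt=(t_1,\ldots,t_r)$.

\begin{thm}\label{MORE}
Let $F\in\Z[x,y,\bt]$ be quadratic in $x$ and $y$. Suppose that $\Delta\ne0$ has total degree at most $2$ and that $g$ is nonconstant. Suppose also that $Q_\bt$ takes a positive value for all large $\bt$ in some nonempty open cone. Then $F$ satisfies the Density Hasse Principle, and $\delta(F)$ is a positive rational number.
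\end{thm}

\noindent
This recovers the Density Hasse Principle of \cite{CPRT} in every rank $n\ge3$. It also applies to every nonsingular cubic form that vanishes on a rational projective line.

\subsection{The Near Regularity Theorem}
We prove a stronger statement that allows congruence conditions. Say that $F\in\Q[x_1,\ldots,x_n]$ has \textbf{property (H)} if for every compact open $U\subset\Af^n$ we have
\[ \#\{k\in\Q\cap(0,X] \mid k\in F(U),\ k\notin F(U\cap\Q^n)\}=o(X). \]

\begin{thm}[Near Regularity]\label{NEAR}
A conic family with $\deg\Delta\le2$ that satisfies the sign condition has property {\rm (H)}.
\end{thm}

We slice $F$ into binary quadratic polynomials and compute a variance. This is the strategy of Ghosh and Sarnak, who build on work of Bourgain and Fuchs \cite{BF}. For a general family, three further problems must be solved.
\begin{itemize}
\item The diagonal terms leave only one logarithm to spare, so we need a sharp mean square bound for an arbitrary inhomogeneous conic. We obtain it from a repulsion between rational reflections (Proposition \ref{DIAG}). For homogeneous forms compare \cite{BG}.
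\item The local densities cannot be computed explicitly. We avoid computing them by using Kakutani's theorem on product measures (Lemma \ref{CRIT}).
\item For families like Example \ref{REDEX}, the unweighted second moment is too large. We damp the number of divisors of $k$ and the number of representations by each conic simultaneously (\S 5). Damping a representation function by sieve weights is an idea of Hooley \cite{Hooley}.
\end{itemize}

The local theory is in \S2 and the analytic estimates are in \S3. Theorem \ref{NEAR} is proved in \S\S4--6, and the other results are deduced in \S7. Throughout, $e(z)\coloneqq e^{2\pi iz}$, the symbols $\tau,\omega,\varphi$ denote the usual arithmetic functions, and $C$ is a constant that may change from line to line.

\section{The local case}

\subsection{Local value sets}

\begin{lemma}\label{LOCAL}
Let $F\in\Q[x_1,\ldots,x_n]$ be nonconstant, and let $U\subset\Q_p^n$ be nonempty, compact and open.
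\begin{itemize}
\item[a)] The compact set $F(U)$ has finite boundary. The pushforward of Haar measure on $U$ has the same null sets as Haar measure on $F(U)$.
\item[b)] Given a proper algebraic subset $Z\subset \Q_p^n$, every element of $F(U)$ outside a null set has a preimage in $U\setminus Z$.
\item[c)] The number $\mu_p(F(U))$ is positive and rational.
\end{itemize}
\end{lemma}
\begin{proof}
The critical points of $F$ form a null set, and there are finitely many critical values. Near any other point $F$ is a coordinate projection. This gives a) and the positivity in c). The set of values all of whose preimages lie in $Z$ is null for the pushforward, which gives b). Finally, $F(U)$ is semialgebraic \cite{Macintyre}, and bounded semialgebraic sets have rational measure \cite{Denef}.
\end{proof}

\begin{lemma}\label{FULL}
Let $F$ be a conic family with $g$ nonconstant. Then $F(\Z_p^2\times\Z_p^\times)=\Z_p$ for all large $p$.
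\end{lemma}
\begin{proof}
The polynomials $g\Delta$ and $\Delta$ are linearly independent modulo every large $p$. So for $k\in\Z_p$ we can choose $t\in\Z_p$ such that $t$, $\Delta(t)$ and $k-g(t)$ are all units. A unimodular binary form over $\Z_p$ represents every unit.
\end{proof}

Call $F$ and $F'$ \textbf{equivalent} if $F'=\lambda F\circ\Phi+\lambda'$, where $\lambda,\lambda'\in\Q$, $\lambda>0$, and $\Phi$ is a polynomial automorphism over $\Q$. Since $\Phi$ is a homeomorphism of $\Af^n$ preserving $\Q^n$, property (H) is invariant under equivalence. It is enough to check (H) when $U$ is a coset $\ba+M\Zh^n$ with $\ba\in\Q^n$ and $M\in\Z^+$.

Covering by cosets shows that for compact $K\subset\Af$ we have
\begin{equation}\label{COUNT}
\#(K\cap\Q\cap(0,X])\le(\mu(K)+o(1))X,
\end{equation}
with equality if the boundary of $K$ is null.

Call $F$ \textbf{full} if $F(\Z_p^n)=\Z_p$ for all large $p$. Call it \textbf{sparse} if, for a set of primes $p$ with divergent reciprocal sum, $\mu_p(F(\Z_p^n))\le1-\frac1{2p}$. Both notions are invariant under equivalence. Lemma \ref{LOCAL} and \eqref{COUNT} give the following.

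\begin{lemma}[Product Formula]\label{PRODUCT}
A sparse polynomial has property {\rm (H)}. If $F\in\Z[x_1,\ldots,x_n]$ is unbounded above and is full or sparse, then $\delta_{\loc}(f)$ exists for $f=F$ and equals $\prod_p\delta_p(F)$. This is a positive rational number if $F$ is full and is $0$ if $F$ is sparse. If moreover $F$ has property {\rm (H)}, then it satisfies the Density Hasse Principle.
\end{lemma}

\subsection{A second moment criterion}
Fix a smooth $\psi\ge0$ that is supported in $[\frac12,3]$ and equals $1$ on $[1,2]$. Put $\beta\coloneqq\int\psi^2$.

\begin{lemma}\label{CRIT}
Let $F\in\Z[x_1,\ldots,x_n]$. Let $V=\prod_pV_p$, where each $V_p\subset\Z_p^n$ is nonempty, compact and open, and $F(V_p)=\Z_p$ for all large $p$. Give $V$ the product of the normalized Haar measures, and put
\[ \sigma_M(k)\coloneqq M\cdot\operatorname{Prob}_{\bv\in V}\big(F(\bv)\equiv k\bmod M\big). \]
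Write $\|\sigma_M\|$ for its norm in $L^2(\Zh)$. Let $R=R_X$ be real functions on $\Z$ with the following properties as $X\to\infty$.
\begin{itemize}
\item[a)] For each $M$ and each function $\phi$ of period $M$,
\[ \sum_kR(k)\psi(k/X)\phi(k)=\Big(\int\phi\,\sigma_M\,d\mu+o(1)\Big)\beta X. \]
\item[b)] The number $\Sigma\coloneqq\limsup(\beta X)^{-1}\sum_kR(k)^2$ is finite and at most $\sup_M\|\sigma_M\|^2$.
\end{itemize}
Then $R(k)\neq0$ for all but $o(X)$ integers $k\in[X,2X]\cap F(V)$.
\end{lemma}
\begin{proof}
Expanding the square gives
\begin{equation}\label{VAR}
\limsup\ (\beta X)^{-1}\sum_k\big(R(k)-\psi(k/X)\sigma_M(k)\big)^2=\Sigma-\|\sigma_M\|^2.
\end{equation}
So along $M=w!$ the martingale $\sigma_M$ is bounded in $L^2$, and $\|\sigma_M\|^2\to\Sigma$. Its $L^2$ limit $\sigma$ is a density for the pushforward measure on $F(V)$.

That measure and normalized Haar measure on $F(V)$ are product measures, and their factors are equivalent by Lemma \ref{LOCAL}. Kakutani's theorem \cite{Kakutani} says that two such measures are either equivalent or mutually singular. The existence of $\sigma$ rules out the second alternative. So $\sigma>0$ almost everywhere on $F(V)$.

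Given $\epsilon>0$, there is therefore $\eta>0$ such that $\{k\in F(V)\mid\sigma_{w!}(k)<\eta\}$ has measure less than $\epsilon$ for all large $w$. By \eqref{COUNT} and \eqref{VAR}, the number of $k$ in question with $R(k)=0$ is at most
\[ \big(2\epsilon+\beta\eta^{-2}(\Sigma-\|\sigma_{w!}\|^2)+o(1)\big)X. \]
Let $w\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Correlations of conics}

\subsection{Exponential sums and weights}
Let $P(\x)=\frac12\x^TA\x+\bl\cdot\x+f\in\Z[x,y]$, with $\Delta=-\det A\ne0$, center $\x_0=-A^{-1}\bl$ and critical value $g=P(\x_0)$. Let $m_P$ be the gcd of the entries of $A$ and $\bl$. For $(a,q)=1$ put
\[ S_P(a/q)\coloneqq q^{-2}\sum_{\x\bmod q}e(aP(\x)/q). \]
Squaring out gives
\begin{equation}\label{GAUSS1}
|S_P(a/q)|\le q^{-1}\,\#\ker(A\bmod q)^{1/2}\le|\Delta|^{1/2}/q.
\end{equation}
Let $n$ be the gcd of $q$ and the entries of $A$. The kernel has at most $n\,(q,\Delta)$ elements. Translating $\x$ by multiples of $2q/n$ shows that the sum vanishes unless $n\mid2\bl$. Hence
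\begin{equation}\label{GAUSS2}
|S_P(a/q)|\le q^{-1}\big(2m_P\,(q,\Delta)\big)^{1/2}.
\end{equation}
By \eqref{GAUSS1}, the pushforward under $P$ of Haar measure on $\Z_p^2$ has a density $\sigma_{P,p}\in L^2(\Z_p)$.

Let $P'$ be a second such polynomial, and put
\[ \s_q\coloneqq\sum_{\substack{a\bmod q\\(a,q)=1}}S_P(a/q)\overline{S_{P'}(a/q)},\qquad N\coloneqq\Delta\Delta'(g-g')\in\Z. \]
The function $\s_q$ is multiplicative, and $\int\sigma_{P,p}\sigma_{P',p}=\sum_{j\ge0}\s_{p^j}$. If $(q,2\Delta)=1$, then $S_P(a/q)=q^{-1}(\frac\Delta q)e(ag/q)$, with $g$ read modulo $q$. The usual bound for Ramanujan sums now gives
\begin{equation}\label{RAM}
|\s_q|\le q^{-2}(q,N)\qquad\text{if }(q,2\Delta\Delta')=1.
\end{equation}

Let $\mathcal Q(X,H)$ be the set of $P$ such that the entries of $A$ and $\bl$ are at most $H$ in absolute value and one of the following holds:
\begin{itemize}
\item $A$ is not negative definite and $|g|\le X/4$;
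\item $A$ is negative definite and $4X\le g\le5X$.
\end{itemize}
For such $P$, choose a real matrix $B$ with $\|B^{\pm1}\|\le 2H$ and $\frac12\x^TA\x=Q_0(B\x)$, where $Q_0$ is $\pm(u^2+v^2)$ or $u^2-v^2$. Then $|\det B|=\frac12|\Delta|^{1/2}$. In the definite case put $\kappa\coloneqq1/\pi$. In the indefinite case fix a smooth $\kappa\ge0$ on $\R^2\setminus\{0\}$, homogeneous of degree $0$ and supported in $|v|\le u/2$, with $\int\kappa(\cosh\theta,\sinh\theta)\,d\theta=2$. Define
\[ W_P(\x)\coloneqq|\det B|\,\psi(P(\x)/X)\,\kappa(B(\x-\x_0)),\qquad \rho_P(k)\coloneqq\sum_{\substack{\x\in\Z^2\\P(\x)=k}}W_P(\x). \]
The pushforward of $W_P(\x)\,d\x$ under $P$ is $\psi(k/X)\,dk$. Moreover
\[ W_P(\x)=|\det B|\,W_0\big(B(\x-\x_0)/\sqrt X\big), \]
where the support and each derivative of $W_0$ are bounded independently of $P$ and $X$.

\subsection{Two conics}

\begin{prop}\label{PAIR}
Let $P,P'\in\mathcal Q(X,H)$, and let $m\in\Z^+$ with $mH\le X^{1/100}$. There is an absolute constant $C$ such that the following hold.
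\begin{itemize}
\item[a)] If $\phi$ has period $m$ and $|\phi|\le1$, then
\[ \sum_k\phi(k)\psi(k/X)\rho_P(k)=\frac{\beta X}{m^2}\sum_{\ba\bmod m}\phi(P(\ba))+O\big((mH)^CX^{1/2}\big). \]
\item[b)] Suppose $g\ne g'$. Let $\phi=\prod_p\phi_p$, where $\phi_p$ is a function on $\Z_p/m\Z_p$ with $|\phi_p|\le1$, and $\phi_p=1$ for $p\nmid m$. Then
\[ \sum_k\phi(k)\rho_P(k)\rho_{P'}(k)=\beta X\prod_p\int\phi_p\,\sigma_{P,p}\,\sigma_{P',p}+O\big((mH)^CX^{29/30}\big). \]
\end{itemize}
\end{prop}
\begin{proof}
Split $\x$ into classes $\ba+m\Z^2$. The polynomial $P(\ba+m\x)$ lies in $\mathcal Q(X,3m^2H)$. With the matrix $mB$, its weight is $m^2W_P(\ba+m\x)$. So we may assume $\phi=1$ and $H\le X^{1/10}$. Part a) then follows by comparing the sum with an integral.

For b) we use Kloosterman's method; see \cite[Ch. 20]{IK}. Write $\bv=(\x,\x')$, $\Phi(\bv)=P(\x)-P'(\x')$ and $W(\bv)=W_P(\x)W_{P'}(\x')$. The sum is $\int_0^1\Theta(\alpha)\,d\alpha$, where $\Theta(\alpha)=\sum_\bv W(\bv)e(\alpha\Phi(\bv))$. Poisson summation gives
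\[ \Theta(a/q+z)=\sum_{\bc\in\Z^4}S(a,\bc;q)\,J(z,\bc/q), \]
where
\[ S(a,\bc;q)=q^{-4}\sum_{\bv\bmod q}e\Big(\frac{a\Phi(\bv)+\bc\cdot\bv}q\Big),\qquad J(z,\xi)=\int W(\bv)e(z\Phi(\bv)-\xi\cdot\bv)\,d\bv. \]

\smallskip\noindent
Step 1: The integrals. After rescaling to $W_0$, the trivial bound and the formula for the Fourier transform of a nondegenerate quadratic phase give
\begin{equation}\label{JBOUND}
J(z,\xi)\ll\min(X^2,|z|^{-2}).
\end{equation}
If $\sqrt X|\xi|\ge CH(1+|z|X)$, then integration by parts gives $J(z,\xi)\ll_jX^2(\sqrt X|\xi|/H)^{-j}$ for every $j$.

\smallskip\noindent
Step 2: The complete sums. Put $T_q\coloneqq\max_{h,\bc}|\sum_{(a,q)=1}S(a,\bc;q)e(h\bar a/q)|$. Write $q=q_1q_2$, where $(q_1,2\Delta\Delta')=1$ and every prime factor of $q_2$ divides $2\Delta\Delta'$. By the Chinese Remainder Theorem, $T_q\le T_{q_1}T_{q_2}$. From \eqref{GAUSS1} we get $T_{q_2}\le|\Delta\Delta'|^{1/2}/q_2$. Completing the square gives
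\[ S(a,\bc;q_1)=\pm q_1^{-2}e\big((a(g-g')+\bar an_1+n_2)/q_1\big), \]
with $n_1$, $n_2$ and the sign independent of $a$. So Weil's bound for Kloosterman sums gives $T_{q_1}\le\tau(q_1)q_1^{-3/2}(q_1,N)^{1/2}$. Since $0<|N|\ll H^4X$, it follows that
\begin{equation}\label{TBOUND}
\sum_qq^{1/3}\log(2q)\,T_q\ll_\epsilon H^CX^\epsilon.
\end{equation}

\smallskip\noindent
Step 3: Take the Farey dissection of order $Y=\lfloor\sqrt X\rfloor$. For fixed $q$ and $z$, the point $a/q+z$ lies on the arc about $a/q$ exactly when $\bar a$ lies in a certain interval modulo $q$. This interval is everything if $|z|<1/(2qY)$ and is empty if $|z|>1/(qY)$. Completing the sum over $a$ costs a factor $O(\log2q)$. By Step 1, the terms with $|\bc|>CHX^\epsilon$ are negligible.

By \eqref{JBOUND} and \eqref{TBOUND}, the pairs $(q,z)$ with $q>X^{1/8}$ or $|z|>X^{-7/8}$ contribute $O(H^CX^{23/24+5\epsilon})$. For the other pairs the sum over $a$ is complete, and by Step 1 only $\bc=0$ matters. Extending the sum over $q$ and the integral over $z$ costs the same error again. The main term is therefore
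\[ \sum_q\s_q\int_\R J(z,0)\,dz. \]
Finally $J(z,0)=|\int\psi(k/X)e(zk)\,dk|^2$, and its integral is $\beta X$.
\end{proof}

\subsection{One conic}

\begin{prop}\label{DIAG}
Let $P\in\mathcal Q(X,H)$ with $H\le X^{1/100}$. Then
\[ \sum_k\rho_P(k)^2\ll X\big(|\Delta|^{1/2}+\tau(|\Delta|)\log X\big), \]
where the implied constant depends only on an upper bound for $m_P$.
\end{prop}
\begin{proof}
Put $D\coloneqq|\Delta|^{1/2}$ and $\|\bu\|\coloneqq|B\bu|$. In this metric $\Z^2$ has covolume $D/2$. Writing $\perp$ for rotation through a right angle, we have
\begin{equation}\label{METRIC}
|\bu^TA\bu'|\le2\|\bu\|\|\bu'\|,\qquad|\det(\bu,\bu')|\le\frac{2\|\bu\|\|\bu'\|}D,\qquad\|(A\bu)^\perp\|=D\|\bu\|.
\end{equation}
Since $W_P\ll D$, our sum is $\ll D^2$ times the number of pairs of integer points $\x,\x'$ in the support of $W_P$ with $P(\x)=P(\x')$. There are $O(X/D)$ pairs with $\x=\x'$.

Otherwise write $\x-\x'=j\bu$ with $\bu$ primitive, so that $0<|j|\ll\sqrt X/\|\bu\|$. The equation becomes
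\[ \bu^TA(\x+\x')=-2\bl\cdot\bu. \]
If $\bu^TA\bu=0$, this forces $\x-\x_0$ to be parallel to $\bu$. Then $P(\x)=g$, which is impossible on the support. So $\bu^TA\bu\neq0$.

Let $d(\bu)$ be the gcd of the entries of $A\bu$. It divides $\Delta$, $2\bl\cdot\bu$ and $\bu^TA\bu$. In particular $\theta(\bu)\coloneqq d(\bu)/\|\bu\|^2\le2$. The possible values of $\x+\x'$ differ by multiples of $(A\bu)^\perp/d(\bu)$, so there are $O(1+d(\bu)\sqrt X/(D\|\bu\|))$ of them. Summing over $j$ and $\bu$ bounds the number of pairs by
\begin{equation}\label{THETA}
O\Big(\frac XD\Big(1+\sum_\bu\theta(\bu)\Big)\Big),
\end{equation}
where the sum is over the vectors $\bu$ that occur.

For $d\mid\Delta$, let $\Lambda_d$ be the lattice on which $A\bu\equiv0$ and $2\bl\cdot\bu\equiv0\pmod d$. If $\bu,\bu'\in\Lambda_d$, then $d\mid2m_P\det(\bu,\bu')$. So $\Lambda_d$ has covolume $\gg dD$. A plane lattice of covolume $v$ has $O(r^2/v)$ vectors of length at most $r$ that are not parallel to a fixed shortest vector. Such vectors, over all $d$, contribute $O(\tau(|\Delta|)\log X/D)$ to $\sum\theta(\bu)$.

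At most $2\tau(|\Delta|)$ vectors remain. Suppose that two of them, $\bu$ and $\bu'$, are neither parallel nor $A$-orthogonal. Put $d=d(\bu)$ and $d'=d(\bu')$. Then $[d,d']$ divides the nonzero integer $\bu^TA\bu'$, and $(d,d')$ divides the nonzero integer $2m_P\det(\bu,\bu')$. By \eqref{METRIC},
\[ \theta(\bu)\theta(\bu')\ll1/D. \]
So the vectors with $\theta(\bu)>CD^{-1/2}$ are pairwise parallel or $A$-orthogonal, and there are at most four of them. The remaining vectors thus contribute $O(1+\tau(|\Delta|)D^{-1/2})=O(1)$. Now apply \eqref{THETA}.
\end{proof}

\section{Proof of Near Regularity: the principal case}

\begin{prop}\label{PRINCIPAL}
Let $F$ be as in Theorem \ref{NEAR}. Suppose that $g$ is nonconstant and that $a,b,c,l_1,l_2$ have no common factor in $\Q[t]$. Then $F$ has property {\rm (H)}.
\end{prop}

Here and below we use Gauss reduction over $\Q[t]$. A binary form with nonsquare Discriminant is $\GL_2(\Q[t])$-equivalent to a \textbf{reduced} one, for which $\deg b<\deg a\le\deg c$ and hence $\deg a+\deg c=\deg\Delta$. In particular, if $\Delta$ is a nonsquare constant, an automorphism fixing $t$ carries $F$ to $Q(x,y)+g(t)$ with $Q$ a form over $\Q$.

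\begin{proof}
If part (i) of the sign condition fails, first put $F$ in the shape just described, with $Q$ negative definite. Substituting $\ba+M(x,y,t)$ and scaling, we may assume that $F$ has integer coefficients and $U=\Zh^3$. The numbers $m_{F_t}$ are bounded for $t\in\Z$, by the coprimality hypothesis. Implied constants may now depend on $F$.

\smallskip\noindent
Step 1: We choose a probability measure $\nu$ on $\Z^+$, after replacing $t$ by $-t$ if necessary. In case (i), $Q_t$ is not negative definite for large $t>0$. Take $T=X^\eta$ with $\eta>0$ small, and let $\nu(t)$ be proportional to $1/t$ on $(T,T^2]$. Otherwise take $T=X^{1/\deg g}$, and let $\nu$ be uniform on the $t>0$ with $4X\le g(t)\le5X$.

In both cases $\nu$ is supported on $t\le T^2$ and gives each class modulo $q$ mass $1/q+O(1/T)$. On its support $F_t\in\mathcal Q(X,H)$, with $H$ as small a power of $X$ as we please. Put $\rho_t\coloneqq\rho_{F_t}$ and
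\[ R(k)\coloneqq\sum_t\nu(t)\rho_t(k). \]
By Lemma \ref{FULL}, it is enough to verify the hypotheses of Lemma \ref{CRIT} with $V=\Zh^3$. Hypothesis a) follows from Proposition \ref{PAIR}a).

\smallskip\noindent
Step 2: Expand $\sum_kR(k)^2$ as a sum over pairs $(t,t')$. Each $t$ has $O(1)$ partners $t'$ with $g(t)=g(t')$. By Proposition \ref{DIAG}, these pairs contribute
\[ \ll X\sum_t\nu(t)^2\big(|\Delta(t)|^{1/2}+\tau(|\Delta(t)|)\log X\big)\ll\frac X{\log X}. \]
The last bound uses $\deg\Delta\le2$.

Let $\mathbb E$ denote summation against $\nu(t)\nu(t')$ over the other pairs. They have total mass $1-o(1)$. By Proposition \ref{PAIR}b), they contribute $\beta X\,\mathbb E\sum_q\s_q+o(X)$. For fixed $M$ we have $\mathbb E\sum_{q\mid M}\s_q\to\|\sigma_M\|^2$ by Parseval's identity. So hypothesis b) follows, on taking $M=w!$ with $w\to\infty$, once we show that
\begin{equation}\label{TAIL}
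\mathbb E\sum_qq^\theta|\s_q|\ll1,\qquad\theta\coloneqq\tfrac1{40}.
\end{equation}

\smallskip\noindent
Step 3: Write $\Delta=\Delta(t)$, $\Delta'=\Delta(t')$ and $\Gamma=(\Delta,\Delta')$. We have $(q,\Delta)(q,\Delta')\le q\,(q,\Gamma)$. Factor $q=q_1q_2$ as in the proof of Proposition \ref{PAIR}. Then \eqref{RAM} and \eqref{GAUSS2} give
\[ \sum_qq^\theta|\s_q|\ll\sum_{q_1}q_1^{\theta-2}(q_1,N)\sum_{q_2}q_2^{\theta-1/2}(q_2,\Gamma)^{1/2}\ll\Gamma^{2\theta}\prod_{p\mid n}(1+p^{-1/3})^2, \]
where $n\coloneqq N\Delta\Delta'\ne0$. By Cauchy--Schwarz, it is enough to bound the mean squares of the last two factors.

The square of the product is $\ll\sum d^{-1/4}$, the sum being over the squarefree $d\mid n$. Since $n$ is a fixed nonzero polynomial in $(t,t')$, the terms $d>T$ contribute $O(T^{\epsilon-1/4})$. A squarefree $d\le T$ divides $n$ with probability $O(d^{\epsilon-1})$. So this mean square is $O(1)$.

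For $\Gamma$ we may assume that the polynomial $\Delta$ is nonconstant. Let $d_*$ be the least positive integer with $d\mid d_*^2$. If $p^j\mid\Delta(t)$ and $p$ does not divide the leading coefficient, then $t$ is $p$-adically within $p^{-j/2}$ of one of at most two roots. At the other primes the same holds up to a constant factor. So the $t$ with $d\mid\Delta(t)$ lie in $O(d^\epsilon)$ classes modulo $d_*$, and their total mass is
\[ \nu_d\ll d^\epsilon(1/d_*+1/T). \]
Now $\mathbb E\,\Gamma^{4\theta}\le\sum_{d\ll T^4}d^{4\theta}\nu_d^2$. The terms $d\le T$ contribute $\ll\sum_dd^{4\theta+2\epsilon}d_*^{-2}\ll1$. The divisor bound gives $\sum_d\nu_d\ll T^\epsilon$, so the terms $d>T$ contribute $\ll T^{16\theta-1/2+5\epsilon}\ll1$. This proves \eqref{TAIL}.
\end{proof}

\section{Proof of Near Regularity: a reducible fiber}

\begin{prop}\label{REDUCIBLE}
Let $Q$ be an anisotropic binary form over $\Q$, and let $\gamma\in\Q[t]$ be nonzero. Then $F=t(Q(x,y)+\gamma(t))$ has property {\rm (H)}.
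\end{prop}

\subsection{Reductions}
After substituting and scaling, we may assume that
\[ F=t(P_0(x,y)+\gamma(t)),\qquad U=\Zh^2\times(t_0+M_0\Zh), \]
where $t_0\in\Z$ and $\gamma\in\Z[t]$, and where $P_0\in\Z[x,y]$ has critical value $0$ and nonsquare Discriminant $\Delta_0$. Let $\chi$ be the quadratic character of $\Q(\sqrt{\Delta_0})$. The critical value $g(t)=t\gamma(t)$ is nonconstant.

Let $S$ be a finite set of primes containing the divisors of $M_0$ and the exceptions to Lemma \ref{FULL}. Discarding a set of $k$ of arbitrarily small density, we may assume that $v_p(k)$ is bounded for $p\in S$. This bounds $v_p(t)$ in any local solution. So each remaining $k\in F(U)$ lies in $F(V)$ for one of finitely many sets
\[ V=\Zh^2\times\{ds\mid s\in\Zh^\times,\ s\equiv s_0\bmod M_0\}\subset U. \]
Here $d$ is an integer composed of primes of $S$, and we choose its sign so that $dQ$ is not negative definite. We fix one such $V$ and apply Lemma \ref{CRIT} to it.

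\subsection{The weights}
Put $L\coloneqq\log X$. Let $\cP$ be the set of primes in $(L^2,\exp(L^{0.99})]$. Then
\[ \ell\coloneqq\sum_{p\in\cP}\frac1p=(0.99+o(1))\log L,\qquad\sum_{p\in\cP}\frac{\chi(p)}p=O(1). \]

\begin{lemma}\label{EQUI}
Remove at most $\ell$ primes from $\cP$. Let $s$ be a random squarefree product of the others, in which each $p$ occurs independently with probability between $1/(4p)$ and $1/p$. Then for $q\le L^2$, each reduced class modulo $q$ contains $s$ with probability $1/\varphi(q)+O(L^{-1/9})$.
\end{lemma}
\begin{proof}
For a nonprincipal character $\xi$ modulo $q$, the mean of $\xi(s)$ is
\[ \ll\exp\Big(-\frac14\sum_{p\in\cP}\frac{1-\operatorname{Re}\xi(p)}p\Big). \]
By the Siegel--Walfisz theorem, the primes above $\exp(L^{1/2})$ contribute $0.49\log L+O(1)$ to the sum. The other terms are nonnegative.
\end{proof}

Let $\nu$ be the law of $s$ when each $p\in\cP$ occurs with probability $1/(2p)$. Let $\cS$ be the set of $s$ in its support with
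\[ s\equiv s_0\pmod{M_0},\qquad0.49\ell\le\omega(s)\le\ell. \]
The second condition holds with probability $1-o(1)$, by Chebyshev's inequality. The elements of $\cS$ have size $X^{o(1)}$ and tend to infinity with $X$. So the integers $g_s\coloneqq g(ds)$ are distinct and nonzero, and $F_{ds}\in\mathcal Q(X,X^{o(1)})$.

Write $\rho_s$ and $\sigma_{s,p}$ for the functions attached to $F_{ds}$, taking $B$ to be $\sqrt s$ times a fixed matrix. For $p\nmid2d\Delta_0$, the local density of $P_0$ at $n\in\Z_p\setminus\{0\}$ is
\[ \sigma^0_p(n)=\Big(1-\frac{\chi(p)}p\Big)\sum_{j=0}^{v_p(n)}\chi(p)^j. \]
Thus $\sigma_{s,p}(k)=\sigma_p^0(k-g_s)$ if $p\nmid s$. If $p\mid s$, then $\sigma_{s,p}$ is supported on $p\Z_p$, where it equals $p\,\sigma_p^0((k-g_s)/p)$.

For $p\in\cP$ with $p\nmid s$, put
\[ \phi_{s,p}(k)\coloneqq Z_{s,p}^{-1}\Big(1-\tfrac12\mathbf 1_{p\mid k}\Big)\Big(1-\tfrac12\mathbf 1_{\chi(p)=1}\mathbf 1_{p\mid k-g_s}\Big), \]
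with $Z_{s,p}$ chosen so that $\int\phi_{s,p}\sigma_{s,p}=1$. For all other $p$ put $\phi_{s,p}=Z_{s,p}=1$. We always have $Z_{s,p}=1+O(1/p)$. If $p\in\cP$ and $p\nmid g_s$, then
\[ Z_{s,p}=1-\frac1{2p}-\frac{\mathbf 1_{\chi(p)=1}}p+O(p^{-2}). \]

We will repeatedly use the following remark. A nonzero integer of size $X^{O(1)}$ has $O(L)$ prime factors, so the reciprocals of those above $L^2$ sum to $o(1)$. For instance, this gives $\prod_pZ_{s,p}\asymp e^{-\ell}$. Define
\[ \phi_s\coloneqq\prod_p\phi_{s,p},\qquad R(k)\coloneqq\varphi(M_0)\sum_{s\in\cS}\nu(s)\phi_s(k)\rho_s(k). \]
If $R(k)\ne0$, then $k\in F(U\cap\Q^3)$.

\subsection{Inserting the weights}
For distinct $s,s'\in\cS$ put $I_p\coloneqq\int\phi_{s,p}\phi_{s',p}\sigma_{s,p}\sigma_{s',p}$. We claim that for every fixed $A$,
\begin{equation}\label{WEIGHTED}
\sum_k\phi_s(k)\phi_{s'}(k)\rho_s(k)\rho_{s'}(k)=\beta X\prod_pI_p+O\big((s,s')XL^{-A}\big).
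\end{equation}
Apart from a normalizing factor $L^{O(1)}$, the weight $\phi_s\phi_{s'}$ is $\prod_{p\in\cP}(1-\epsilon_p(k))$. Here $0\le\epsilon_p\le1$, and $\epsilon_p$ has period $p$ and is supported on at most three classes. Put $j\coloneqq\lfloor L^{0.005}\rfloor$. By the Bonferroni inequalities, the product lies between the truncations of its expansion at degrees $2j$ and $2j+1$. These truncations have $X^{o(1)}$ terms, each of period $X^{o(1)}$, so Proposition \ref{PAIR}b) applies to them.

The same inequalities hold for the local integrals. Hence the main term of \eqref{WEIGHTED}, without the normalizing factor, lies between the two resulting main terms. These differ by at most
\[ \beta X\,2^{-2j}\prod_p\int(1+2\epsilon_p)\sigma_{s,p}\sigma_{s',p}\ll2^{-2j}(s,s')XL^C, \]
where $\epsilon_p=0$ for $p\notin\cP$. Indeed, the factor at $p$ is $O((p,s,s'))$ if $p\mid ss'$. Otherwise it is $1+O(1/p)$, and it is $1+O(p^{-2})$ if $p\notin\cP$ and $p\nmid g_s-g_{s'}$. This proves \eqref{WEIGHTED}.

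The same argument with Proposition \ref{PAIR}a) shows that, for $\phi\ge0$ of fixed period $M$,
\[ \sum_k\phi(k)\psi(k/X)\phi_s(k)\rho_s(k)=\frac{\beta X}{M^2}\sum_{\ba\bmod M}\phi(F(\ba,ds))+o(X), \]
uniformly in $s\in\cS$. Averaging over $s$ with Lemma \ref{EQUI} gives hypothesis a) of Lemma \ref{CRIT}.

\subsection{The off-diagonal terms}
Since $\sum\nu(s)\nu(s')(s,s')\ll L^C$, the errors in \eqref{WEIGHTED} contribute $o(X)$ to $\sum_kR(k)^2$.

Let $p\in\cP$, and write $f_s\coloneqq\phi_{s,p}\sigma_{s,p}$, a function of mean $1$. Suppose $p\nmid s$. Off the classes $0$ and $g_s$ modulo $p$ we have $f_s=1+O(1/p)$. On each of these classes its mean square is $O(1)$. If $p\nmid g_s$, then $f_s=\frac12+O(1/p)$ on $p\Z_p$. If $p\mid g_s$, the formula for $\sigma_p^0$ shows that its root mean square on $p\Z_p$ is still at most $\frac12+O(1/p)$. Also $\int(\sigma_p^0)^2=1+O(1/p)$.

Using Cauchy--Schwarz when $p\mid ss'$, and $I_p=1+\int(f_s-1)(f_{s'}-1)$ otherwise, we get
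\[ I_p\le\begin{cases}p\,(1+O(1/p))&\text{if $p$ divides both $s$ and $s'$},\\ \frac12+O(1/p)&\text{if $p$ divides exactly one of them},\\ 1+\frac1{4p}+O(p^{-2})&\text{if }p\nmid g_sg_{s'}(g_s-g_{s'}),\\1+O(1/p)&\text{otherwise}.\end{cases} \]
For $p\notin\cP$, both $s$ and $s'$ are $p$-adic units, so \eqref{GAUSS1} and \eqref{RAM} give
\begin{equation}\label{SMALLP}
|I_p-1|\ll p^{-2}+p^{-1}\mathbf 1_{p\mid g_s-g_{s'}}.
\end{equation}
It follows that
\[ \nu(s)\nu(s')\prod_{p>L^2}I_p\le(1+o(1))\,\nu_2(s,s'). \]
Here $\nu_2$ is the probability measure under which each $p\in\cP$ independently divides $s$ only, $s'$ only, or both, each with probability $1/(4p)$.

Under $\nu_2$ the law of $s'$ is $\nu$. Conditionally on $s'\in\cS$ and on $(s,s')$, Lemma \ref{EQUI} applies to $s/(s,s')$. Hence the pair $s,s'$ becomes equidistributed among pairs of units to any fixed modulus. Also, for $p\le L^2$, the pairs with $s'\in\cS$ and $p\mid g_s-g_{s'}$ have mass $O(1/p+L^{-1/9})$.

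Fix $w$. Telescoping and using \eqref{SMALLP} gives
\[ \Big|\prod_{p\le L^2}I_p-\prod_{p\le w}I_p\Big|\ll\sum_{w<p\le L^2}(\log p)^C|I_p-1|. \]
The sum of the right side against $\nu_2$ over $\cS\times\cS$ is $O(w^{-1/2})+o(1)$. By \eqref{GAUSS1}, $\prod_{p\le w}I_p$ is the uniform limit of the periodic functions $\sum_{q\mid M}\s_q$, where $M=(w!)^j$ and $j\to\infty$. The mean of $\sum_{q\mid M}\s_q$ over units $s,s'\equiv s_0\pmod{M_0}$ is $\|\sigma_M\|^2$.

So the off-diagonal part of $(\beta X)^{-1}\sum_kR(k)^2$ has a finite upper limit. Letting $w\to\infty$ shows that this limit is at most $\sup_M\|\sigma_M\|^2$.

\subsection{The diagonal terms}
We use the following case of Henriot's uniform Nair--Tenenbaum bound \cite{Henriot}. If $f_1,f_2$ are multiplicative, $0\le f_i\le\tau^2$, and $0<|h|\le Y/2$ with $Y$ large, then
\begin{equation}\label{HENRIOT}
\sum_{Y<n\le2Y}f_1(n)f_2(n+h)\ll Y(\log\log Y)^C\exp\Big(\sum_{p\le Y}\frac{f_1(p)+f_2(p)-2}p\Big).
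\end{equation}

The function $\rho_s$ is supported on integers $k=|d|sn$ with $n\asymp X/s$. For these, $k-g_s=|d|s(n+h)$ with $h=\pm\gamma(ds)\ne0$. A fixed integer multiple of $P_0(\x)$ is the norm of an integer of $\Q(\sqrt{\Delta_0})$ that depends linearly on $\x$. Each principal ideal arises from $O(1)$ points of the support of $W_{F_{ds}}$. Hence $\rho_s(k)\ll s\,r(n+h)$, where $r\le\tau$ is multiplicative and $r(p)=1+\chi(p)$ for all large $p$.

Apply \eqref{HENRIOT} with
\[ f_1(n)=4^{-\#\{p\in\cP\,:\,p\mid n,\ p\nmid s\}},\qquad f_2(n)=r(n)^2\,4^{-\#\{p\in\cP\,:\,p\mid n,\ p\nmid s,\ \chi(p)=1\}}. \]
The sum over primes in \eqref{HENRIOT} is $\log L-\frac34\ell-\frac32\ell+O(1)$. The normalizing constants contribute $O(e^{2\ell})$. Therefore
\[ \sum_k\phi_s(k)^2\rho_s(k)^2\ll sXL^{1+o(1)}e^{-\ell/4}. \]
We have $\nu(s)\ll e^{-\ell/2}2^{-\omega(s)}/s$, and $\omega(s)\ge0.49\ell$ on $\cS$. So
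\[ \sum_{s\in\cS}s\,\nu(s)^2\ll e^{-\ell}\,2^{-0.49\ell}\prod_{p\in\cP}\Big(1+\frac1{2p}\Big)\le e^{-\ell/2}\,2^{-0.49\ell}. \]
Since $0.99\,(\frac34+0.49\log2)>1.07$, the diagonal terms contribute $O(XL^{-0.07})$. This verifies hypothesis b) of Lemma \ref{CRIT} and completes the proof of Proposition \ref{REDUCIBLE}. \qed

\section{Proof of Near Regularity: the remaining cases}

\subsection{Fibers of positive density}
The next lemma extends the treatment of isotropic binary forms in \cite{CPRT}.

\begin{lemma}\label{FIB}
Let $F\in\Q[x_1,\ldots,x_n,t]$, and suppose that $F_t$ has property {\rm (H)} for every $t\in\Q^\times$. Suppose there is $c>0$ such that, for all large $p$,
\[ F_t(\Z_p^n)=\Z_p\ \text{ if }v_p(t)=0,\qquad\mu_p(F_t(\Z_p^n))\ge c/p\ \text{ if }v_p(t)=1. \]
Then $F$ is full and has property {\rm (H)}.
\end{lemma}
\begin{proof}
Fullness is clear. Let $U=U'\times U''$ be a coset, with $U''$ the factor for $t$. For $t\in U''\cap\Q^\times$, the compact set $K_t\coloneqq F_t(U')$ has null boundary. All but $o(X)$ of its rational elements in $(0,X]$ lie in $F(U\cap\Q^{n+1})$. It suffices to show that the $K_t$ cover $F(U)$ up to a null set. For then finitely many of them cover all but a set of small measure, and \eqref{COUNT} applies to the closure of that set.

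Choose a finite set $S$ of primes outside which $U_p=\Z_p^{n+1}$, $F$ is $p$-integral and the hypotheses hold. By Lemma \ref{LOCAL}b), almost every $k\in F(U)$ has, at each $p\in S$, a preimage $(\x_p,t_p)\in U_p$ with $t_p\ne0$ and $\nabla_\x F\ne0$. Then $(k_p)_{p\in S}$ has a compact open neighborhood $\mathcal N$ that lies in $\prod_{p\in S}F_t(U_p')$ whenever $t$ is close enough to every $t_p$.

By Dirichlet's theorem we may take $t=q\prod_{p\in S}p^{v_p(t_p)}$, for a set of primes $q\notin S$ with $\sum1/q=\infty$. Inside $\mathcal N\times\prod_{p\notin S}\Z_p$, membership in $K_t$ is then a condition at $q$ alone, of probability at least $c/q$. These conditions are independent, so by the Borel--Cantelli lemma one of them holds almost surely. There are only countably many sets $\mathcal N$, so we are done.
\end{proof}

\begin{lemma}\label{LINEAR}
Let $Q$ be an anisotropic binary form over $\Q$, and let $G\in\Q[x,y]$. Then $F=tQ(x,y)+G(x,y)$ is full and has property {\rm (H)}.
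\end{lemma}
\begin{proof}
Fullness holds because $Q$ takes unit values at all large primes. Let $U=U'\times U''$ be as before. For nonzero $\x\in U'\cap\Q^2$, the set $K_\x\coloneqq F(\x,U'')$ is compact and open, and all its rational elements lie in $F(U\cap\Q^3)$.

Identify $\Q^2$ with a quadratic field so that $Q$ is a multiple of the norm, and choose $S$ large. Almost every $k\in F(U)$ has preimages $(\x_p,t_p)$ with $Q(\x_p)\ne0$ for $p\in S$. Every ray class of the field contains a positive proportion of its degree one primes. So for a set of primes $q$ with $\sum1/q=\infty$, there is $\x\in U'\cap\Q^2$ that is close to every $\x_p$ and whose ideal away from $S$ is a prime of norm $q$.

Then $K_\x$ contains a fixed neighborhood of $(k_p)_{p\in S}$ times one residue class modulo $q$, with no condition at the other primes. We conclude as in Lemma \ref{FIB}.
\end{proof}

A polynomial $\lambda y+G(x)$ with $\lambda\ne0$ is equivalent to $y$, so it has property (H). Lemma \ref{FIB} then gives (H) for $xy$. Hence (H) holds for every binary quadratic polynomial whose Discriminant is a nonzero square.

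\subsection{Proof of Theorem \ref{NEAR}}
We show that $F$ has property (H) and is either full or sparse.

\medskip\noindent
\textbf{Case 1:} $\Delta$ is a square in $\Q[t]$. After translating $t$, we have $\Delta=\lambda^2$ or $\Delta=\lambda^2t^2$. We apply Lemma \ref{FIB}. If $p$ is large and $v_p(t)=0$, then $F_t$ is isomorphic over $\Z_p$ to $xy$ plus a constant. If $v_p(t)=1$, then $v_p(\Delta(t))\le2$. So $F_t-F_t(0)=p^jF^*$ with $j\le1$ and $F^*$ nonconstant modulo $p$. By Hensel's lemma, $F^*(\Z_p^2)$ contains at least $(p-1)/2$ classes modulo $p$, which is enough.

\medskip\noindent
In the remaining cases $\Delta$ is not a square. Let $h\coloneqq\gcd(a,b,c,l_1,l_2)\in\Q[t]$.

\medskip\noindent
\textbf{Case 2:} $h$ is nonconstant. Since $h^2\mid\Delta$, we may take $h=t$. Then $F=tF^*+f(0)$, where $F^*$ is a conic family with constant nonsquare Discriminant. So $F$ is equivalent to $t(Q(x,y)+\gamma(t))$ with $Q$ anisotropic. If $\gamma=0$, apply Lemma \ref{LINEAR}. Otherwise apply Proposition \ref{REDUCIBLE} and Lemma \ref{FULL}.

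\medskip\noindent
\textbf{Case 3:} $h=1$ and $g$ is nonconstant. Apply Proposition \ref{PRINCIPAL} and Lemma \ref{FULL}.

\medskip\noindent
\textbf{Case 4:} $g$ is constant. We may assume $g=0$. Homogenizing in $x$ and $y$ gives a ternary form of rank $2$ over the PID $\Q[t]$, and its radical is a direct summand. So $F=Q'(\lambda_1,\lambda_2)$, where $Q'$ is a reduced binary form over $\Q[t]$ and $\lambda_1,\lambda_2$ are affine-linear in $x,y$ over $\Q[t]$. If $j$ is their Jacobian, then $\Delta=j^2\Delta'$, where $\Delta'$ is the Discriminant of $Q'$.

If $\Delta'$ is constant, then $Q'$ is an anisotropic form over $\Q$. It takes no value of valuation $1$ at a large inert prime, so $F$ is sparse. Otherwise $j$ is constant and $F$ is equivalent to $Q'$. There are three possibilities for the degrees of the outer coefficients of $Q'$.

\smallskip\noindent
\textbf{Case 4.1:} degrees $(1,1)$. Then $F=tq_1+q_0$, where $q_0,q_1$ are forms over $\Q$ and $q_1$ is nondegenerate. If $q_1$ is anisotropic, apply Lemma \ref{LINEAR}. If not, $F$ is equivalent to $txy+\alpha x^2+\alpha'y^2$. With $y$ as the parameter this has Discriminant $y^2$, so Case 1 applies.

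\smallskip\noindent
\textbf{Case 4.2:} degrees $(0,1)$. Then $F$ is equivalent to $\alpha x^2+ty^2$ with $\alpha\ne0$. Lemma \ref{FIB} applies with $y$ as the parameter, since the fibers are linear in $t$ and their images contain $\alpha\Z_p^{\times2}$.

\smallskip\noindent
\textbf{Case 4.3:} degrees $(0,2)$. Then $F$ is equivalent to $\alpha x^2+(c_1t^2+c_0)y^2$ with $\alpha c_1\neq0$. By the sign condition, $\alpha$ and $c_1$ are not both negative. If $c_0=0$, then $F$ is an anisotropic form in $x$ and $ty$, so it is sparse. If $c_0\ne0$, take $y$ as the parameter. The Discriminant becomes $-4\alpha c_1y^2$ and the critical value becomes $c_0y^2$, so Proposition \ref{PRINCIPAL} and Lemma \ref{FULL} apply. \qed

\section{Proofs of the remaining theorems}

\subsection{Proof of Theorem \ref{MAIN}}
We have just shown that $F$ has property (H) and is full or sparse. If $g$ is nonconstant, it is full by Lemma \ref{FULL}. Now apply Lemma \ref{PRODUCT}.

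\subsection{Proof of Theorem \ref{CONVERSE}}
We may assume $F\ge0$. Then $\Delta\le0$ on $\R$, so $\deg\Delta>2$ forces $\deg\Delta\ge4$. After an automorphism fixing $t$, we may assume that $Q_t$ is reduced and that $\x_0(t)\to0$ as $|t|\to\infty$. We must then allow $x,y\in\frac1n\Z$ for some fixed $n$. The degrees of $a$ and $c$ are even, and $\deg c\ge2$.

A nonnegative rational polynomial of degree at most $2$ in two variables takes $o(X)$ values up to $X$ on $\frac1n\Z^2$. Indeed, it is sparse if its quadratic part is definite, and it takes $O(\sqrt X)$ values otherwise. So for each fixed $T$, the fibers $|t|\le T$ contribute $o(X)$ values.

For large $|t|$ we have $g(t)\ge0$ and $b^2=o(ac)$, so $F\gg a(t)x^2+c(t)y^2$ at our lattice points. Consider the points with $|t|>T$ and $F\le X$.
\begin{itemize}
\item Those with $xy\ne0$ number $\ll\sum_{|t|>T}X/\sqrt{a(t)c(t)}\ll X/T$.
\item Those with $x=0\ne y$ number $O(\sqrt X\log X)$. The same holds for $y=0\ne x$ if $\deg a\ge2$.
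\item Those with $x=y=0$ give $O(\sqrt X)$ values, since $f\ge0$.
\item If $a$ is constant, then $F(x,0,t)$ is equivalent to $ax^2+f^*(t)$ with $f^*\ge0$. This takes $O(X^{3/4})$ values if $\deg f^*\ge4$ and $o(X)$ values otherwise.
\end{itemize}
Letting $T\to\infty$ gives $\delta(F)=0$. The last assertion follows from Theorem \ref{MAIN} and Lemmas \ref{FULL} and \ref{PRODUCT}.

\subsection{Proof of Corollary \ref{CUBICPOLY}}
Choose rational coordinates with $t=\lambda$. Then $F$ is a conic family with $Q_t=tq_1+q_0$, where $q_1$ is nondegenerate. So $\deg\Delta=2$, and both $F$ and $-F$ satisfy part (i) of the sign condition. Apply \S6.2 and Lemma \ref{PRODUCT}.

\subsection{Proof of Theorem \ref{CUBICFORM}}
Suppose that $F$ is irreducible over $\Q$ but not over $\overline{\Q}$. Being nondegenerate, it is a multiple of a norm form of a cubic field. A positive proportion of primes are inert in that field, so $F$ is sparse. By Lemma \ref{PRODUCT}, it remains to show that every other $F$ is full and has property (H).

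Suppose that $F=tq$ is reducible over $\Q$. If $q$ is nondegenerate on $t=0$, then $F$ is equivalent to $t(Q(x,y)+\alpha t^2)$, and Case 1 or Case 2 of \S6.2 applies. Otherwise the nondegeneracy of $F$ makes it equivalent to $t(\alpha x^2+ty)$ with $\alpha\ne0$. The fibers with $t\ne0$ are linear in $y$ and their images contain $\alpha t\Z_p^{\times2}$. So Lemma \ref{FIB} applies.

Suppose finally that $F$ is absolutely irreducible. Its singular point is unique and hence rational. So $F$ is equivalent to $zq(x,y)+G(x,y)$, where the quadratic form $q\ne0$ and the cubic form $G$ are coprime. If $q$ is anisotropic, apply Lemma \ref{LINEAR}. In the other two cases we apply Lemma \ref{FIB} with $y$ as the parameter.
\begin{itemize}
\item If $q=xy$, we may take $F=x(yz+\alpha x^2)+\alpha'y^3$. Each fiber with $y\ne0$ is equivalent to $xz$. Taking $x=1$ shows that its image contains a coset of $y\Z_p$.
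\item If $q=y^2$, each fiber with $y\ne0$ is linear in $z$. For large $p$ dividing $y$, Hensel's lemma shows that its image contains $G(1,0)\Z_p^{\times3}$.
\end{itemize}

\subsection{Proof of Theorem \ref{MORE}}
Choose $\bv\in\Z^r$ in the cone such that the leading form of $\Delta$ does not vanish at $\bv$ and such that $E\coloneqq\Delta^3\partial_\bv g\in\Z[\bt]$ is nonzero. If $\bt_0\in\Z^r$ and $E(\bt_0)\ne0$, then Theorem \ref{MAIN} applies to $F(x,y,\bt_0+t\bv)$.

The proof of Lemma \ref{FULL} gives a bound $p_0$, independent of $\bt_0$, with the following property. For $p>p_0$, this polynomial has $\delta_p\ge1-1/p$, and it has $\delta_p=1$ if $p\nmid E(\bt_0)$. In particular $F$ is full.

Fix $w>p_0$. By Lemma \ref{LOCAL}b), almost every element of $\prod_{p\le w}F(\Z_p^{r+2})$ has a compact open neighborhood $\mathcal N$ that lies in $\prod_{p\le w}F_{\bt_0}(\Z_p^2)$ for all $\bt_0$ in some residue class. The modulus of this class is composed of primes up to $w$. Over the $\bt_0$ in the class with $E(\bt_0)\ne0$, the mean of
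\[ \sum_{p>w,\ p\mid E(\bt_0)}\frac1p \]
is $O(1/w)$. Choose $\bt_0$ for which the sum is $O(1/w)$. We find that in every compact open subset of $\mathcal N$, all but a proportion $O(1/w)$ of the positive integers are represented by $F$.

Finitely many disjoint such subsets cover all but an arbitrarily small part of $\prod_{p\le w}F(\Z_p^{r+2})$. So the locally represented integers that are not represented have upper density $O(1/w)$. Let $w\to\infty$ and apply Lemma \ref{PRODUCT}.

\subsection{Remarks on the limits of the method}
After Theorem \ref{CUBICFORM}, the only nondegenerate ternary cubic forms left are the nonsingular ones, such as $x^3+y^3+z^3$. Our method does not reach them, because their restriction to every affine plane has degree $3$. Nor have we treated irreducible singular cubic forms with arbitrary lower order terms. Finally, we give no rate of decay for the exceptional set. Example \ref{REDEX} shows that it can have $\gg X/\log X$ elements up to $X$, in contrast with the bound $O(\sqrt X)$ proved in \cite{CPRT} for ternary quadratic forms.

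\end{document}
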